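\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\no}[1]{\medskip{\bf #1}\ }
\newcommand{\qed}{{\bf q.e.d.}}
\begin{document}
\title{Morphisms between Fano fourfolds\\ do not lower the index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
We prove that a non-constant morphism between smooth Fano fourfolds of Picard number one cannot lower the index. This answers in dimension 4 a question of Peternell, which Schuhmann, Amerik and Iliev--Schuhmann settled for threefolds. Fano fourfolds of index 1 are not classified, and nothing is assumed about their anticanonical systems. We show that on each of them, if the Picard number is one, the lines and conics sweep out at least a divisor, and that this is impossible on the image of a Fano fourfold of Picard number one and higher index.
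}
\end{abstract}

\head{\S\ 1. \ Introduction}

\no{(1.1)}
We work over ${\bf C}$. A {\it Fano manifold} is a smooth projective variety $X$ with $-K_X$ ample. It is simply connected. If its Picard number $\rho(X)$ is 1, then $-K_X$ is a multiple $r(X)$ of the ample generator of ${\rm Pic}(X)\cong{\bf Z}$, and $r(X)$ is the {\it index} of $X$. Kobayashi and Ochiai proved that $r(X)\le n+1$, where $n=\dim X$, and that the values $n+1$ and $n$ occur only for $\PP^n$ and the quadric. The manifolds of index $n-1$ and $n-2$ are classified as well (see [IP], [Mu], [Me]). The first unclassified case is that of fourfolds of index 1.

\no{(1.2)}
Let $\rho(X)=r(X)=1$ and $H=-K_X$. The {\it degree} of a curve $C$ is $H\cdot C$. Irreducible rational curves of degree $1,2,3,\dots$ will be called {\it lines}, {\it conics}, {\it cubics}, and so on. They may be singular, since $H$ need not be very ample. The union of all lines and conics is a closed subset $\Sigma(X)\subset X$.

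On a threefold, lines exist by a theorem of Shokurov (see [IP]) and sweep out a surface. This surface can be a cone, as on the Fermat quartic, or a tangent scroll, as on the Mukai--Umemura threefold. The family of lines is then everywhere non-reduced. Such families are the main difficulty in the study of morphisms onto $X$, and in [IS] they are handled genus by genus, using the classification.

\no{(1.3)}
A non-constant morphism $f:Y\to X$ between Fano $n$-folds with $\rho=1$ is finite and surjective. The following question is due to Peternell (see (1.4) in [IS] for threefolds).

\no{(Pe) Question.}
{\sl Does the existence of $f$ imply that $r(Y)\le r(X)$?}

\medskip

The answer is yes if $Y=\PP^n$, by Lazarsfeld [L], and if $Y$ is a quadric, by Paranjape and Srinivas [PS]. For $n=3$ it is yes by the work of Schuhmann [Sch] and Amerik [A], completed by Iliev and Schuhmann [IS]. The condition $\rho=1$ is needed: the double cover $(\PP^1)^4\to\PP^1\times\PP^1\times\PP^2$ lowers the index from 2 to 1.

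Later work in higher dimension concerns bounds for $\deg f$. Hwang and Mok [HM] obtain them when $X$ has a rational curve with trivial normal bundle. Shao and Zhong [SZ] and Kawakami and Totaro [KT] obtain them for fourfolds $X\ne\PP^4$ of index at least 2. For targets of index 1 see Question 1.7 in [SZ], and see [W] for the known families.

Here we answer {\bf (Pe)} for $n=4$. We do not settle it for $n\ge5$.

\no{Theorem.}
{\sl Let $f:Y\to X$ be a non-constant morphism between smooth Fano fourfolds of Picard number one. Then $r(Y)\le r(X)$.}

\medskip

By [L] and [PS] we may assume that $r(Y)$ is 2 or 3. If $r(X)=2$, then Mukai's classification shows that $X$ is covered by rational curves $C$ with $-K_X\cdot C=2$ (see also Lemma 2.6 in [SZ]). Hurwitz's formula for the preimage of a general such curve gives $r(Y)\le2$; this is inequality (2) in {\bf (3.3)}. So it remains to exclude $r(X)=1$, and the Theorem follows from the next two statements.

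\no{(A) Proposition.}
{\sl Let $X$ be a smooth Fano fourfold with $\rho(X)=r(X)=1$. Then $\dim\Sigma(X)\ge3$.}

\no{(B) Proposition.}
{\sl Let $X$ be a smooth Fano fourfold with $\rho(X)=r(X)=1$. If there is a finite morphism onto $X$ from a smooth Fano fourfold of Picard number one and index 2 or 3, then $\dim\Sigma(X)\le2$.}

\medskip

Proposition {\bf (A)} replaces Shokurov's theorem, and is proved in Section 2. If $\Sigma(X)$ is small, then the curves which break off from certain families sweep out exceptional divisors of an evaluation map, and the negativity lemma forbids this; see {\bf (2.4)}. One of these families consists of the smoothings of two quartics through two general points. It is the family used by Miyaoka [Mi] and by Dedieu and H\"oring [DH] to characterize quadrics. The index enters through the theorem of H\"oring and Voisin [HV] on curve classes.

Proposition {\bf (B)} is proved in Section 3. As in [A] and [Sch], we study the preimages of lines and conics. A divisor covered by lines or non-free conics must be ramified on every sheet of $f$. By a trace argument of the kind used in [KT], all its local branches are then free divisors in the sense of Saito. This controls its singularities well enough to treat cones and tangent scrolls without any classification; see {\bf (3.6)}--{\bf (3.9)}. The last step uses the discriminant of the family of conics, as in [HM].

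\head{\S\ 2. \ Proof of Proposition (A)}

\no{(2.1)}
Let $X$ be a Fano fourfold with ${\rm Pic}(X)={\bf Z}H$, $H=-K_X$, and put $\Sigma=\Sigma(X)$. Every non-zero effective divisor on $X$ is ample. We identify a rational curve with its normalization $\PP^1\to X$. It is {\it free} if the pull-back of $T_X$ is nef. A line is never free. Let $\Mb_{0,j}(X,d)$ be the space of $j$-pointed stable maps of genus 0 and degree $d$. We use the following standard facts (see Chapter II of [K1], and [FP]).

{\bf (a).} Each component of $\Mb_{0,0}(X,d)$ has dimension at least $d+1$.

{\bf (b).} A free curve, or a tree of free curves, lies on a single component, of dimension $d+1$. The general member of this component is irreducible and free. It avoids a given subset of codimension 2, and is transversal to a given divisor.

{\bf (c).} The rational curves of bounded degree through a general point are free. Hence those through two general points have degree at least 5.

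\smallskip

We also need Mori's bend-and-break, in the following form.

\no{(2.2) Lemma.}
{\sl Consider a family of $j$-pointed stable maps of genus 0 and degree $d$ over a smooth complete curve. Suppose that the general member is irreducible, that the family sweeps out a surface, and that the image of each marked point is constant.

{\bf (i).} If $j=2$, some member has a node which separates the marked points.

{\bf (ii).} If $j=3$, some member has a node which separates the third marked point from the other two.

{\bf (iii).} Let $j=2$, and suppose that every node separates the marked points and cuts its fiber into parts of degrees $d_1$ and $d_2$. Then the pull-back of $H$ to the total space has square $Nd_1d_2$, where $N$ is the number of nodes of fibers on the minimal resolution.}

\medskip

By stability, a part which carries only one marked point has positive degree. So it contains a non-constant component through the image of that point.

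\no{Proof.}
We work on the minimal resolution, with fiber $F$ and disjoint sections $S_i$. Since $H^2>0$ and $H\cdot S_i=0$, we have $S_i^2<0$. For a node $a$ of a fiber, let $F_a$ be the part cut off by $a$ which does not meet $S_1$, and let $d_a$ be its degree. Then $F_a^2=-1$, $F_a\cdot F_{a'}=0$ for $a\ne a'$, and $S_1,F,F_a$ form a numerical basis. It follows that $S_i^2+S_k^2=(S_i-S_k)^2=-n_{ik}$, where $n_{ik}$ is the number of nodes separating $S_i$ from $S_k$. So $n_{12}>0$ and $n_{13}+n_{23}-n_{12}>0$, which gives {\bf (i)} and {\bf (ii)}.

In case {\bf (iii)} write $H\equiv dS_1+cF-\sum d_aF_a$. From $H\cdot S_2=0$ we get $c=\sum d_a$. Hence $H^2=\sum d_a(d-d_a)$. \qed

\no{(2.3)}
Assume for the rest of this section that $\dim\Sigma\le2$; possibly $\Sigma=\emptyset$. Call a rational curve {\it outer} if it is not contained in $\Sigma$. An outer curve has degree at least 3. Lemma {\bf (2.2)(i)} has the following consequences.

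\smallskip

{\bf (a).} {\sl Only finitely many rational curves of degree at most 5 pass through two distinct points of $X\setminus\Sigma$.} Otherwise a degenerate curve would have two outer components.

\smallskip

{\bf (b).} {\sl Each point of $\Sigma$ lies on a line, and the lines through it form a family of dimension at most 1.} Indeed, the 2-pointed conics of a complete family have dimension at least $5>\dim(\Sigma\times\Sigma)$. So a line passes through the general point of their locus, hence through every point. Moreover only finitely many lines pass through two points.

\smallskip

{\bf (c).} {\sl Let $d\le5$, and let $M$ be a component of $\Mb_{0,0}(X,d)$ which contains an outer curve of degree $d$. Then $\dim M=d+1$. The curves of $M$ cover $X$, except that for $d=3$ they may sweep out a divisor.} Indeed, if $V$ is their locus, then $d+3\le\dim M+2\le2\dim V$ by {\bf (a)}. If $V=X$, use {\bf (2.1)}.

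\no{(2.4) Lemma.}
{\sl Let $(d,j)$ be $(5,1)$ or $(8,2)$. In the second case assume that there are no outer quintics and that no outer quartic meets $\Sigma$. Take a component of $\Mb_{0,j}(X,d)$ with irreducible general member, and let $M$ be a component of its fiber over a general point $(x_i)\in X^j$.

Then the degree of each component of each member of $M$ is $d/j$ times the number of marked points on it.}

\no{Proof.}
{\bf (1).} We first describe the members of $M$. If $j=1$, a member has exactly one outer component. If $j=2$, a connected union of rational curves through $x_1$ and $x_2$ has degree at least 6. So a member has either one outer component, passing through both points, or two outer components of degrees 3 or 4, each passing through just one of them.

In all cases a single non-constant component passes through $x_i$, and by stability it carries the $i$-th marked point. A maximal connected contracted subcurve meets at least three non-constant components, one of which is not outer. Therefore all unmarked components are mapped into $\Sigma$.

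\smallskip

{\bf (2).} By {\bf (2.1)}, $\dim M=3$. Replace $M$ by a smooth projective generically finite cover which carries a family $\pi:{\cal C}\to M$, with sections $\sigma_i:M\to S_i\subset{\cal C}$ and evaluation map $\mu:{\cal C}\to X$. The fourfold ${\cal C}$ is normal.

The map $\mu$ is generically finite. For $j=1$ this follows from {\bf (2.3)(a)}. For $j=2$, we could otherwise fix a third point outside $\Sigma$, and {\bf (2.2)(ii)} would give $8\ge3+6$.

The classes $\psi_i=-\sigma_i^*S_i$ are nef. Indeed, restrict the family to a curve in $M$, and take the component of the total space which contains $S_i$. On it $\mu^*H$ is nef, zero on $S_i$, and positive on the fibers by {\bf (1)}. So $S_i^2\le0$ by the Hodge index theorem.

\smallskip

{\bf (3).} The divisor $\frac dj\sum S_i-\mu^*H$ has degree 0 on the generic fiber of $\pi$. So it is linearly equivalent to a Cartier divisor $\Theta_0$ which does not dominate $M$. Put $\Theta=\Theta_0-\frac1j\pi^*\sum\sigma_i^*\Theta_0$. Then
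$$\Theta\equiv\frac dj\sum S_i-\mu^*H+\frac d{j^2}\,\pi^*\sum\psi_i,
\qquad \sum\sigma_i^*\Theta=0, \eqno(1)$$
the second formula being an equality of divisors. It is enough to show that $\Theta=0$.

Let $T\subset M$ be a prime divisor, and let $F_a$ be the components of the fiber over a general point of $T$. Let $\theta_a$ be the corresponding coefficients of $\Theta$. Computing on the surface over a curve transversal to $T$, we get
$$\Theta\cdot F_a=\sum_{a'\ne a}(\theta_{a'}-\theta_a)\,F_a\cdot F_{a'},$$
where $F_a\cdot F_{a'}>0$ exactly for adjacent components. By (1), the coefficients at the $j$ marked points add up to 0.

We claim that $\mu$ maps each component of $\Theta$ to a set of dimension at most 2. The unmarked components go into $\Sigma$. If there is only one marked component, its coefficient is 0. If there are two and both are cubics, they sweep out at most surfaces, since the cubics through $x_i$ form a family of dimension 1. Finally, let there be two marked components, one of which is a quartic $F_a$. It is disjoint from $\Sigma$, so it is adjacent only to the other marked component. Since $\Theta\cdot F_a=0$, the two coefficients are equal, and hence both are 0. This proves the claim.

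\smallskip

{\bf (4).} A curve contracted by $\mu$ to a point other than the $x_i$ does not meet the $S_i$. By (1), $\Theta$ is therefore $\mu$-nef over $X\setminus\{x_i\}$. The negativity lemma (Lemma 3.39 in [KM]) says that a relatively nef exceptional divisor has non-positive coefficients. Applied to the Stein factorization of $\mu$, it gives $\theta_a\le0$ for all $a$. So the marked components have coefficient 0.

Suppose that the smallest coefficient over $T$ is negative. It is attained on an unmarked component $F_a$ which is adjacent to one with a larger coefficient. Then $\Theta\cdot F_a>0$, while (1) gives $\Theta\cdot F_a=-\mu^*H\cdot F_a\le0$. Hence $\Theta=0$. \qed

\no{(2.5) Lemma.}
{\sl There are no outer quintics, and no outer quartic meets $\Sigma$.}

\no{Proof.}
An outer quintic would belong to a covering family, by {\bf (2.3)(c)}. By {\bf (2.4)} with $(d,j)=(5,1)$, all members of this family through a general point are irreducible and reduced. A Fano $n$-fold with such a (locally unsplit) family of anticanonical degree $n+1$ is $\PP^n$, by [CMS]; see Theorem 1.1 in [CD]. This contradicts $r(X)=1$.

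Let an outer quartic $B$ meet $\Sigma$, hence a line $l$. The outer quartics which meet $\Sigma$ form a family of dimension at most 4, by {\bf (2.3)(c)} and {\bf (2.1)(b)}. So the reducible deformations of the stable map $B\cup l$ have dimension at most $4+1<6$. By {\bf (2.1)(a)}, $B\cup l$ deforms to an outer quintic, which is impossible. \qed

\no{(2.6) Lemma.}
{\sl If there is an outer quartic, then $\Sigma=\emptyset$.}

\no{Proof.}
Take a component of $\Mb_{0,1}(X,4)$ which contains an outer quartic, and let ${\cal B}_x$ be its fiber over a general point $x$. Each component of ${\cal B}_x$ is a surface, and sweeps out a divisor by {\bf (2.3)(a)}. A reducible member of ${\cal B}_x$ consists of a cubic through $x$ and a line. So the reducible members sweep out at most a surface.

Let $x'$ and $x$ be general, and let $S$ be a component of ${\cal B}_x$. A general $B\in S$ meets the ample divisor swept out by ${\cal B}_{x'}$, and avoids the reducible members of ${\cal B}_{x'}$. So it meets a free quartic $B'\in{\cal B}_{x'}$. By {\bf (2.1)(b)}, the chain $B\cup B'$ belongs to one of the finitely many families $M$ of {\bf (2.4)} with $(d,j)=(8,2)$. These families are complete. So in every limit of such chains all components have degree divisible by 4.

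Hence every member of $S$ is an outer quartic. By {\bf (2.5)}, the ample divisor swept out by $S$ does not meet $\Sigma$. Since $\Sigma$ is a union of curves, it is empty. \qed

\no{(2.7) Lemma.}
{\sl $\Sigma=\emptyset$.}

\no{Proof.}
Suppose not. Then there are no outer quartics or quintics. By Mori's theorem $X$ is covered by rational curves of degree at most 5, hence by cubics. Since $\rho(X)=1$, any two points are joined by a chain of these cubics and their limits (IV.4.14 in [K1]). A limit which is not an outer cubic lies in $\Sigma$. So some outer cubic meets $\Sigma$.

Let $A'$ be any such cubic, and let $l$ be a line meeting it. The stable map $A'\cup l$ moves in dimension at least 5 and cannot be smoothed. By {\bf (2.3)(b),(c)}, $A'$ lies in a 4-dimensional component all of whose members meet $\Sigma$. By {\bf (2.1)(b)} none of these members is free, so they sweep out a divisor $V$. In particular, {\sl no free cubic meets $\Sigma$}.

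A general free cubic $A$ meets $V$ outside $\Sigma$. So there is a chain $A\cup A'\cup l$ of degree 7, where $A'$ is an outer cubic. Its reducible deformations have the following dimensions.

Those which keep both nodes depend on at most $4+2+1$ parameters. Indeed, the non-free cubics lie in a divisor, which $A$ meets in finitely many points. By {\bf (2.3)(a)}, those through one of these points form a family of dimension at most 2. The deformations which consist of a sextic and a line depend on at most $6+1$ parameters, because the sextic is free by {\bf (2.1)(c)} and meets $\Sigma$. None consists of a cubic and a quartic.

Since the chain moves in dimension at least 8, it deforms to an irreducible curve of degree 7, which is free by {\bf (2.1)(c)}. Fix two general points on a general deformation of this curve. The curve still moves, as $10>\dim(X\times X)$. By {\bf (2.2)(i)} it degenerates to a curve with two free components. These must be cubics, and the remaining line meets one of them. This is a contradiction. \qed

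\no{(2.8) End of the proof of (A).}
On a Fano fourfold, $H^6(X,{\bf Z})$ is generated by classes of curves (Theorem 1.7 in [HV]). On a smooth projective rationally connected variety, every 1-cycle is rationally equivalent to an integral combination of rational curves (Theorem 1.3 in [TZ]). So the degrees of the rational curves on $X$ have greatest common divisor 1. By {\bf (2.2)(i)} each of these degrees is a sum of degrees of rational curves of degree at most 5. There are no lines, conics or quintics. Hence $X$ contains both cubics and quartics.

The reducible members of $\Mb_{0,0}(X,7)$ are the chains of a cubic and a quartic. The quartics through a point form a family of dimension at most 3, and of dimension 2 outside a set $W$ of codimension 2. The pointed cubics have dimension 5, and those marked in $W$ have dimension at most 4. So the chains have dimension at most 7, and every component of $\Mb_{0,0}(X,7)$ has an irreducible general member. Consequently every component of $\Mb_{0,2}(X,7)$ is preserved by the involution $\iota$ which exchanges the marked points.

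Let $V$ be the locus of a component of the space of cubics, so that $\dim V\ge3$. Each cubic meets the ample divisor swept out by the quartics through a general point. So the image in $X\times X$ of some component of $\Mb_{0,2}(X,7)$ contains $V\times X$. This image is irreducible and symmetric, hence is all of $X\times X$. Let $P$ be the normalization of this component; it has dimension 10. Let $F$ be a general fiber of the Stein factorization of $P\to X\times X$. It is an irreducible normal projective surface.

Two general points lie on no cubic or quartic. So the reducible members form a Cartier divisor $\delta_3+\delta_4$ on $F$, where $\delta_k$ consists of the chains whose first marked point is on the component of degree $k$. The two parts are disjoint.

By {\bf (2.2)(iii)}, $12(\delta_3+\delta_4)$ is numerically equivalent to the direct image of $H^2$ from the universal curve. That class is the pull-back of an ample class under the finite map from $F$ to the Chow variety. So $\delta_3+\delta_4$ is ample, and its support is non-empty and connected. Thus exactly one of the two types of chains occurs in the general fiber $F$. But $\iota$ acts on $P$, permutes the fibers, and exchanges the two types. This contradiction proves Proposition {\bf (A)}. \qed

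\head{\S\ 3. \ Proof of Proposition (B)}

\no{(3.1)}
We drop the assumption of {\bf (2.3)}. Let $f:Y\to X$ be as in {\bf (B)}. Write ${\rm Pic}(Y)={\bf Z}L$, $-K_Y=rL$ with $r\in\{2,3\}$, and $f^*H=mL$. The ramification divisor $R\sim(m-r)L$ is not zero, since $X$ is simply connected. So $m>r$. A {\it line on $Y$} is a rational curve of $L$-degree 1.

From the classification we need only one fact about $Y$ (see [IP], [Mu], [Me]): the system $|L|$ has no base points, unless $r=3$ and $Y$ is a sextic in $\PP(1,1,1,1,2,3)$. So in all cases there are sections $s_i\in H^0(Y,a_iL)$, $0\le i\le4$, without common zeros, such that $a_i\ge1$ and $\sum(a_i-1)\le r-2$.

\no{(3.2) Lemma.}
{\sl Let $E\subset Y$ be a prime divisor. Let $\Gamma\to E$ be a non-constant map from a smooth complete curve, passing through a general point of $E$. If a subsheaf ${\cal F}\subset T_Y|_\Gamma$ of rank $s$ is generically tangent to $E$, then $\deg{\cal F}\le(s+r-1)\,L\cdot\Gamma$.}

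\no{Proof.}
The contraction of $ds_{i_0}\wedge\dots\wedge ds_{i_s}$ with the Euler field is a section of $\Omega^s_Y(aL)$, where $a=a_{i_0}+\dots+a_{i_s}\le s+r-1$. The $s_i$ define a finite, hence generically unramified, map from the affine cone over $E$ to ${\bf C}^5$. So one of these sections does not vanish on $\det{\cal F}$. \qed

\no{(3.3) Lemma.}
{\sl Let $C\subset X$ be a rational curve of degree $t\le2$. Let $\Gamma$ be the normalization of a component of $f^{-1}(C)$ which is not contained in $R$. Then $t=r=2$, $\Gamma$ is a line on $Y$, and $\Gamma\to C$ has degree $k=m/2\ge2$.}

\no{Proof.}
The curve $Y\times_X\PP^1$ is Gorenstein, with relative dualizing sheaf $\OO(R)$ over $\PP^1$, and it is generically smooth along our component. Hence $2g(\Gamma)-2\le R\cdot\Gamma-2k$, where $k=\frac mt\,L\cdot\Gamma$ is the degree of $\Gamma\to C$. That is,
$$2-2g(\Gamma)\ \ge\ \Bigl(r+\frac{2m}t-m\Bigr)L\cdot\Gamma. \eqno(2)$$
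The assertions follow. Note that (2) uses only $f^*(-K_X)=mL$, and so holds for $X$ of any index. \qed

\no{(3.4) Lemma.}
{\sl Let a prime divisor $D\subset X$ be swept out by lines, or by non-free conics. Then every component of $f^{-1}(D)$ is contained in $R$.}

\no{Proof.}
Let $E$ be a component which is not contained in $R$. Take a general curve $C$ of the family, and a component $\Gamma\subset E$ of its preimage. By {\bf (3.3)}, $C$ is a conic, $r=2$, and $\Gamma$ is a line. It is smooth because $|L|$ has no base points.

The cokernel of $T_Y|_\Gamma\to f^*T_X|_\Gamma$ has length $m-2=2k-2$. This is already the degree of the ramification of $\Gamma\to\PP^1$. Therefore $C$ is immersed, and $N_\Gamma\cong f^*N_C$.

The bundle $N_C$ has degree 0 and is not trivial, so it contains $\OO(1)$. The tangent spaces of $D$ define a subbundle of rank 2 in $N_C$. Its degree is non-negative, since the deformations of $C$ cover $D$. So this subbundle contains our $\OO(1)$. We obtain a subsheaf of $T_Y|_\Gamma$ of rank 2 and degree at least $2+k\ge4$, tangent to $E$. By {\bf (3.2)} its degree is at most 3, a contradiction. \qed

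\no{(3.5) Lemma.}
{\sl There is no prime divisor $D\in|H|$ such that $R=(1-\frac1e)f^*D$ for an integer $e\ge2$.}

\no{Proof.}
Otherwise $f$ is \'etale outside $D$, and $f^*D=e\sum E_i$ with distinct prime divisors $E_i$. The normalization of $Y\times_XY$ is then \'etale over $Y$ in codimension 1, hence is a union of copies of $Y$. So $f$ is Galois. Since $X$ is simply connected, the Galois group $G$ is generated by the inertia groups of the $E_i$.

From $m-r=(1-\frac1e)m$ we get $\sum E_i\sim rL$. So there are at most three divisors $E_i$, and they have a common point $y$, which is fixed by $G$. Linearize $L$ so that $G$ acts trivially on the fiber at $y$. The inertia group of $E_i$ acts on $L|_{E_i}$ by a character, which must be trivial. Hence $L$ descends to $X$ in codimension 1, and so is the pull-back of a line bundle. This contradicts $m>1$. \qed

\no{(3.6)}
From here to {\bf (3.9)}, let $D$ be as in {\bf (3.4)}. Let $e\ge2$ be the smallest coefficient of $f^*D$, and let $E$ be a component with this coefficient. The ${\bf Q}$-divisor
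$$R'=R-\Bigl(1-\frac1e\Bigr)f^*D$$
is effective and does not contain $E$. If $D\sim dH$, this gives $m-r\ge dm/2$, so $D\in|H|$. Then $R'\equiv(\frac me-r)L$, and {\bf (3.5)} gives
$$m/e>r\ge2. \eqno(3)$$

Recall from [Sa] that a reduced hypersurface germ $D_0=(\phi=0)$ is {\it free} if the reflexive sheaf $\Omega^1(\log D_0)$ is locally free. The dual sheaf consists of the vector fields $v$ with $v\phi\in(\phi)$. If $D_0$ is free, the determinant of a basis of this dual sheaf is $\phi$ times a unit.

\no{Lemma.}
{\sl Every local analytic branch $D_0$ of $D$ is free.}

\no{Proof.}
Work over a small open set of $X$, and let $E_0$ be the reduced preimage of $D_0$. We claim that pull-back and trace define maps
$$\Omega^1_X(\log D_0)\longrightarrow f_*\Omega^1_Y(E_0)\longrightarrow\Omega^1_X(\log D_0).$$
This can be checked in codimension 1, and it is clear away from $D_0$. Over a general point of $D_0$, each sheet of $f$ has the form $x_1=y_1^q$, $x_i=y_i$ for $i>1$. Here $q\ge2$ by {\bf (3.4)}. So for holomorphic $h$ the trace of $h\,dy_1/y_1$ is logarithmic, and the trace of $h\,dy_i/y_1$ is holomorphic for $i>1$.

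The composite map is multiplication by $\deg f$. Hence $\Omega^1_X(\log D_0)$ is a direct summand of a locally free sheaf. \qed

\no{(3.7)}
Let $\tilde D$ be the functorial resolution of the normalization $D^n$, and let $\nu:\tilde D\to D$ be the induced map. The resolution is an isomorphism over the smooth locus of $D^n$. Local vector fields on a branch of $D$ lift to $\tilde D$, because their flows do, and the lifts are tangent to the exceptional divisors (see Chapter 3 of [K2], and \S4 of [GKK]).

By adjunction $\omega_D\cong\OO_D$. Let $\Delta\sim-K_{\tilde D}$ be minus the divisor of the 3-form on $\tilde D$ given by a generator of $\omega_D$. The non-exceptional part of $\Delta$ is the conductor, so it is effective.

\no{Lemma.}
{\sl Let $P$ be an exceptional divisor of $\tilde D\to D^n$. Its coefficient in $\Delta$ is at least 1. If $\nu(P)$ is a curve, the coefficient is at least 2.}

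\no{Proof.}
{\bf (1).} Let $p\in P$ be general, and let $D_0=(\phi=0)$ be the corresponding branch of $D$ at $\nu(p)$. Its normalization is singular. Let $\eta$ be the residue of $dx_1\wedge\dots\wedge dx_4/\phi$, and let $c$ be its order of pole along $P$. The coefficient of $P$ in $\Delta$ is at least $c$.

Take a basis $v_1,\dots,v_4$ of the fields tangent to $D_0$, with $v_i\phi=h_i\phi$ and with lifts $\tilde v_i$. Since its determinant is $\phi$ times a unit, the function
$$\sum(-1)^i\,h_i\,\eta(v_1,\dots,\widehat{v_i},\dots,v_4)$$
is a unit on $D_0$. So, near $p$, the determinant of the four sections $(h_i,\tilde v_i)$ of $\OO\oplus T_{\tilde D}(-\log P)$ has divisor $(c-1)P$. Therefore $c\ge1$, and if $c=1$ these sections form a frame at $p$.

\smallskip

{\bf (2).} Suppose that $c=1$ and that $\nu(P)$ is a curve. Then some $v_i$ does not vanish at $\nu(p)$. After straightening it we have $D_0=S\times({\bf C},0)$. Here $S=(\phi=0)\subset({\bf C}^3,0)$ is an irreducible free surface with singular normalization.

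Near $p$, the preimage of $S\times0$ is a smooth surface with coordinates $(u,w)$, in which $P$ is $u=0$. Choose $\alpha,\beta\in{\bf C}^*$ with $\alpha/\beta\notin{\bf Q}$. By the frame property there is a vector field $v$ on $({\bf C}^3,0)$ such that
$$v\phi=(\alpha+\cdots)\,\phi,\qquad
\tilde v=(\beta+\cdots)\,u\,\partial_u+(\gamma w+\gamma'u+\cdots)\,\partial_w,$$
where $\gamma,\gamma'\in{\bf C}$ and the dots stand for terms of higher order. In particular $v(0)=0$. Order the monomials $u^iw^j$ lexicographically. Then $\tilde v$ sends $u^iw^j$ to $(i\beta+j\gamma)u^iw^j$ plus later terms.

Let $v_s$ be the semisimple part in the formal Jordan decomposition of $v$. We may choose formal coordinates $x,y,z$ and the equation $\phi$ to be eigenvectors of $v_s$. The eigenvalue of $\phi$ is $\alpha$. The domain $\hat\OO_S$ embeds in ${\bf C}[[u,w]]$, since $\nu$ is generically an immersion.

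Let $h\in\hat\OO_S$ be an eigenvector of $v_s$, with eigenvalue $\lambda$ and first monomial $u^iw^j$. Then $(v-\lambda)^Nh\to0$ in the adic topology, so $\lambda=i\beta+j\gamma$. Applying this to $x,y,z$, we find that $\alpha\in{\bf Z}\beta+{\bf Z}\gamma$. Hence $\gamma/\beta\notin{\bf Q}$. So the eigenvalue determines the first monomial, and every eigenspace of $v_s$ in $\hat\OO_S$ has dimension 1.

\smallskip

{\bf (3).} Since $S$ is irreducible and singular, at least two monomials occur in $\phi$. They have the same eigenvalue, so they are proportional in $\hat\OO_S$. Thus $\phi$ is an irreducible factor of a binomial. After permuting and rescaling the variables we may assume that $\phi=x^{a}-y^{b_1}z^{b_2}$. The normalization of $S$ is singular, so $a\ge2$ and $b_1,b_2\ge1$.

The ideal generated by $\phi$ and its partial derivatives is
$$J=(x^{a-1},\ y^{b_1-1}z^{b_2},\ y^{b_1}z^{b_2-1}).$$
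The class of $x^{a-2}y^{b_1-1}z^{b_2-1}$ in ${\bf C}[[x,y,z]]/J$ is non-zero and is killed by $x,y,z$. So this module has depth 0. On the other hand, the relations among $\phi$ and its derivatives are the vector fields tangent to $S$, and these form a free module. So the projective dimension is at most 2, and the depth is at least 1. This is a contradiction. \qed

\no{(3.8) Lemma.}
{\sl Let $C$ be a general deformation of a free rational curve on $\tilde D$. Put $t=\nu^*H\cdot C$ and $b=\Delta\cdot C\ge2$. Let $\epsilon$ be the number of points in which $C$ meets the divisors contracted by $\nu$ to points. Then
$$\frac me\Bigl(\frac{b-\epsilon}t-1\Bigr)\le b-2. \eqno(4)$$
The inequality is strict if $\epsilon>0$, or if $C$ meets a component of $\Delta$ with coefficient at least 2.}

\no{Proof.}
Let $g:\tilde E\to\tilde D$ be the normalization of $\tilde D$ in the function field of $E$. There is a birational morphism $\tilde E\to E$. Let $\Gamma$ be a component of $g^{-1}(C)$. It is a smooth curve in the smooth locus of $\tilde E$, of degree $k=\frac mt\,L\cdot\Gamma$ over $C$. We estimate $-K_{\tilde E}\cdot\Gamma$ from both sides.

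\smallskip

{\bf (1).} The bundle $T_{\tilde D}|_C$ is nef of degree $b$, and contains $\OO(2)$. So it has a trivial quotient whose kernel has rank $s\le b-1$. The kernel of the induced map from $T_{\tilde E}|_\Gamma$ to this trivial bundle has rank $s$, and its degree is at least $-K_{\tilde E}\cdot\Gamma$. By {\bf (3.2)},
$$-K_{\tilde E}\cdot\Gamma\le(b+r-2)\,L\cdot\Gamma. \eqno(5)$$

{\bf (2).} Let $P'\subset\tilde E$ be a prime divisor over $P\subset\tilde D$, with ramification index $q$. Let $c$ be the coefficient of $P$ in $\Delta$, and write $\ord$ for the order along $P'$. We claim that, unless $\nu(P)$ is a point,
$$q-1\le\ord R'+\Bigl(1-\frac1e\Bigr)qc. \eqno(6)$$
If $c\ge2$, this holds strictly, because $e\ge2$.

Let $c\le1$. By {\bf (3.7)}, $P$ is not exceptional. So at a general point of $\nu(P)$ the divisor $D$ is smooth ($c=0$) or has two smooth transversal branches ($c=1$). Choose coordinates in which $D$ is $x_1x_2^c=0$, our branch is $x_1=0$, and $P$ is $x_1=x_2=0$. Let $\phi_E$ be an equation of the corresponding branch of $E$. Write $x_1=\phi_E^eh$, and write the Jacobian of $f$ as $\phi_E^{e-1}J'$. Let $\eta$ be the residue of $dy_1\wedge\dots\wedge dy_4/\phi_E$. On this branch
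$$J'\eta=e\,h\,dx_2\wedge dx_3\wedge dx_4.$$
Here $\ord\eta\le0$, since $P'$ is a divisor on the normalization of $E$. So $\ord J'\ge\ord h+q-1$. Since $\ord R'=\ord J'-(1-\frac1e)(\ord h+qc)$, we get (6).

If $\nu(P)$ is a point, then $c\ge1$ by {\bf (3.7)}. In this case (6) holds strictly once $q/e$ is added to its right side.

\smallskip

{\bf (3).} Sum these inequalities over the points of $\Gamma$. Hurwitz's formula for $g$ gives
$$K_{\tilde E}\cdot\Gamma\le-kb+R'\cdot\Gamma+\Bigl(1-\frac1e\Bigr)kb+\frac{k\epsilon}e.$$
Since $R'\equiv(\frac me-r)L$, this says that
$$-K_{\tilde E}\cdot\Gamma\ge\Bigl(r+\frac me\Bigl(\frac{b-\epsilon}t-1\Bigr)\Bigr)L\cdot\Gamma,$$
strictly in the stated cases. Together with (5) this gives (4). \qed

\no{(3.9) Corollary.}
{\sl {\bf (i).} The lines on $X$ sweep out a set of dimension at most 2.

{\bf (ii).} If an irreducible family of non-free conics sweeps out a divisor, then all its members pass through one point.}

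\no{Proof.}
Non-free curves do not cover $X$. Let a family of lines or non-free conics sweep out a divisor $D$. Its general member lifts to a free curve on $\tilde D$, and we apply {\bf (3.8)}.

\smallskip

{\bf (i).} Let $t=1$. A line cannot break, so $\epsilon\le1$ by {\bf (2.2)(i)}. Then (4) reads $\frac me(b-1)\le b-2$ if $\epsilon=0$, and $\frac me(b-2)<b-2$ if $\epsilon=1$. Both contradict (3).

\smallskip

{\bf (ii).} Let $t=2$, and suppose that the members have no common point. Then $\epsilon=0$, and (4) reads $\frac m{2e}(b-2)\le b-2$. By (3) we get $b=2$. So the deformations of $C$ in $\tilde D$ have dimension 2, and $C$ is a general member of the given family.

Moreover equality holds in (4). By {\bf (3.7)} and {\bf (3.8)}, $C$ meets $\Delta$ only at points where $D$ has two smooth transversal branches. So $\nu$ is an immersion along $C$, and its normal bundle has degree $2-b=0$ on $C$. Hence $C$ is free in $X$, a contradiction. \qed

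\no{(3.10) Lemma.}
{\sl The conics do not cover $X$.}

\no{Proof.}
{\bf (1).} Suppose that the general member $C$ of a component ${\cal K}$ of $\Mb_{0,0}(X,2)$ is a free conic. It is transversal to the branch divisor $B$ of $f$. By {\bf (3.3)}, $Y\times_X\PP^1$ is a disjoint union of lines on $Y$, each of degree $k\ge2$ over $C$.

The space of lines on $Y$ is proper. So there is a generically finite cover $M\to{\cal K}$, with $M$ smooth and projective, which has the following properties. It carries a family of stable maps ${\cal U}\to M$, with evaluation map $\mu$. The lines over $C$ extend to $\PP^1$-bundles ${\cal V}_j\to M$ mapping to $Y$. The points of $C\cap B$ extend to sections $\sigma_a$ of ${\cal U}$.

The map ${\cal U}\to M\times X$ is finite and ${\cal V}_j$ is normal. So the rational maps $p_j$ from ${\cal V}_j$ to ${\cal U}$ are morphisms. They are finite and surjective. Hence ${\cal U}\to M$ is also a $\PP^1$-bundle.

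\smallskip

{\bf (2).} We show that the sections $\sigma_a$ are disjoint. Two sections can meet only over a divisor of $M$, so we may restrict to a general complete intersection curve in $M$. Let $\kappa$ and $\kappa_j$ be the relative canonical classes of the resulting ruled surfaces. They have square 0, and therefore $p_j^*\kappa\equiv k\kappa_j$. So the ramification divisor of $p_j$, whose class is $(1-k)\kappa_j$, is orthogonal to $p_j^*\kappa$.

The sum of the direct images of these ramification divisors is $\sum w_a\sigma_a$. Here $w_a>0$ is the coefficient in $f_*R$ of the component of $B$ to which $\sigma_a$ belongs. Since $\kappa\cdot\sigma_a=-\sigma_a^2$, we get
$$\sum w_a\sigma_a^2=0,\qquad\mbox{while}\qquad
\sigma_a^2+\sigma_{a'}^2=2\,\sigma_a\cdot\sigma_{a'}\ge0\quad(a\ne a').$$
Each component of $B$ is a multiple of $H$. So it contributes at least two sections, all of the same weight, and the sum of their squares is non-negative. By the first formula all these sums vanish. By the second, $\sigma_a\cdot\sigma_{a'}=0$ for all $a\ne a'$.

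\smallskip

{\bf (3).} If there are only two sections, then $B\in|H|$ is prime and each $p_j$ is totally ramified over both. So $R=(1-\frac1k)f^*B$, which contradicts {\bf (3.5)}. Hence there are at least three disjoint sections, and ${\cal U}\cong\PP^1\times M$.

Write $\mu^*H=\OO(2)\boxtimes N$. Then $N$ is nef, so it has degree 0 on any curve contracted by $\mu$. The conics parametrized by such a curve then have a constant image. Thus only finitely many curves of ${\cal K}$ pass through any point of $X$. By {\bf (3.9)}, the non-free members of ${\cal K}$ sweep out a closed set $W$ of codimension at least 2.

A free conic has trivial normal bundle. So the universal curve over ${\cal K}$ is finite and \'etale over $X\setminus W$. As $X\setminus W$ is simply connected, this map is an isomorphism. We obtain a non-constant morphism $X\setminus W\to{\cal K}$ which contracts the complete curve $C$. The preimage of a general ample divisor of ${\cal K}$ is then a non-zero effective divisor disjoint from $C$. This contradicts $\rho(X)=1$. \qed

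\no{(3.11) End of the proof of (B).}
Suppose that $\dim\Sigma(X)\ge3$. By {\bf (3.9)(i)} and {\bf (3.10)}, a component of the space of conics sweeps out a divisor $D$. This component has dimension at least 3, and its members are not free. By {\bf (3.9)(ii)} they all pass through one point $z$.

So infinitely many conics pass through $z$ and a general point $x\in D$. By {\bf (2.2)(i)} there is a line through $x$. This contradicts {\bf (3.9)(i)}. Proposition {\bf (B)} follows, and with it the Theorem. \qed

\head{References}

{\small
\begin{description}
\itemsep=0pt
\item[{[A]}] E. Amerik, {\it Maps onto certain Fano threefolds}, Doc. Math. 2 (1997), 195--211.
\item[{[CD]}] C. Casagrande, S. Druel, {\it Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, arXiv:1212.5083.
\item[{[CMS]}] K. Cho, Y. Miyaoka, N. Shepherd-Barron, {\it Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002), 1--88.
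\item[{[DH]}] T. Dedieu, A. H\"oring, {\it Numerical characterisation of quadrics}, Algebr. Geom. 4 (2017), 120--135.
\item[{[FP]}] W. Fulton, R. Pandharipande, {\it Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.
\item[{[GKK]}] D. Greb, S. Kebekus, S. Kov\'acs, {\it Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010), 193--219.
\item[{[HM]}] J.-M. Hwang, N. Mok, {\it Finite morphisms onto Fano manifolds of Picard number 1 which have rational curves with trivial normal bundles}, J. Algebraic Geom. 12 (2003), 627--651.
\item[{[HV]}] A. H\"oring, C. Voisin, {\it Anticanonical divisors and curve classes on Fano manifolds}, Pure Appl. Math. Q. 7 (2011), 1371--1393.
\item[{[IP]}] V. Iskovskikh, Yu. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
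\item[{[IS]}] A. Iliev, C. Schuhmann, {\it Tangent scrolls in prime Fano threefolds}, Kodai Math. J. 23 (2000), 411--431.
\item[{[K1]}] J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.
\item[{[K2]}] J. Koll\'ar, {\it Lectures on resolution of singularities}, Princeton Univ. Press, 2007.
\item[{[KM]}] J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\item[{[KT]}] T. Kawakami, B. Totaro, {\it Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. 34 (2025).
\item[{[L]}] R. Lazarsfeld, {\it Some applications of the theory of positive vector bundles}, Lecture Notes in Math. 1092 (1984), 29--61.
\item[{[Me]}] M. Mella, {\it Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999), 197--206.
\item[{[Mi]}] Y. Miyaoka, {\it Numerical characterisations of hyperquadrics}, Adv. Stud. Pure Math. 42 (2004), 209--235.
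\item[{[Mu]}] S. Mukai, {\it Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989), 3000--3002.
\item[{[PS]}] K. Paranjape, V. Srinivas, {\it Self maps of homogeneous spaces}, Invent. Math. 98 (1989), 425--444.
\item[{[Sa]}] K. Saito, {\it Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo 27 (1980), 265--291.
\item[{[Sch]}] C. Schuhmann, {\it Morphisms between Fano threefolds}, J. Algebraic Geom. 8 (1999), 221--244.
\item[{[SZ]}] F. Shao, G. Zhong, {\it Boundedness of finite morphisms onto Fano manifolds with large Fano index}, arXiv:2211.16380.
\item[{[TZ]}] Z. Tian, H. R. Zong, {\it One-cycles on rationally connected varieties}, Compos. Math. 150 (2014), 396--408.
\item[{[W]}] J. Wang, {\it Families of smooth Fano fourfolds of Picard rank 1 without Bott vanishing}, arXiv:2606.13466.
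\end{description}
}

\end{document}
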